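\documentclass[11pt,english,leqno]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{myprocedure}{Procedure}
\newtheorem*{assGAN}{Assumption GAN}
\newtheorem*{assU}{Assumption U}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\osc}{osc}
\newcommand{\CS}{\widehat{\mathrm{CS}}_{n,1-\alpha}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\cu}{\hat c^{\,\mathrm{unc}}}
\newcommand{\cc}{\hat c^{\,\mathrm{cen}}}
\newcommand{\cra}{\hat c^{\,\mathrm{ran}}}

\begin{document}

\title{A short proof of coverage for confidence sets in\\
generative adversarial networks and other minimax problems}
\author{Claude}
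\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The main theorem of Meitz (2024) asserts that an iterative subsampling
procedure covers all solutions of a population GAN problem with a prescribed
asymptotic probability. We show that the theorem is false as stated: the
centering of the subsample statistics can make the coverage probability zero.
Once the centering is removed, or the iteration is started from a smaller set,
the stated conclusion holds under the stated hypotheses, and we prove it with
one variance bound and an induction. We also replace the longest part of the
original argument, which uses Hadamard directional derivatives and the delta
method, by a comparison of the test statistic with the range of the sample
objective over the solution set. Subsampling this range gives coverage under a
functional central limit theorem alone, with no restriction on the number of
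solutions.

\bigskip
\noindent\textbf{MSC2020 subject classifications:} Primary 62F12; secondary 62F25, 68T07.
\end{abstract}

\section{Introduction}

Training a generative adversarial network (GAN; \citealp{goodfellow2014}) means
solving a minimax problem. A generator $G(\cdot,\gamma)$ turns noise $Z$ into
artificial data, a discriminator $D(\cdot,\delta)$ tries to tell these from
real data $X$, and the target parameters solve
\begin{equation}
\inf_{\gamma\in\Gamma}\sup_{\delta\in\Delta}f(\gamma,\delta),\qquad
f(\gamma,\delta)=\EE\bigl[\ln D(X,\delta)+\ln(1-D(G(Z,\gamma),\delta))\bigr].
\label{eq:pop}
\end{equation}
No convexity or concavity is available, and the solution set $\Theta_0$
usually has many elements. The statistical task is to estimate $\Theta_0$ and
to find a random set that contains all of it with probability $1-\alpha$.

\citet{biau2020} treated problems with a unique solution. For multiple
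solutions, \citet{meitz2024} proved Hausdorff consistency (his Theorem~1) and
proposed confidence sets, following \citet{cht2007} and \citet{rs2010}. His
main result, Theorem~2, asserts their coverage whenever a certain statistic
converges in distribution. His Lemma~1 derives this convergence from three
directional differentiability results and the delta method of
\citet{shapiro1991}. Later, \citet{ms2025} studied limit laws of minimax values
and solutions, and \citet{lm2026} extended the consistency result to time
series. All our references to \citet{meitz2024} are to the arXiv text dated
December 2023.

This paper gives a short and self-contained proof of coverage. We cannot prove
Meitz's Theorem~2 and Lemma~1 word for word, because both are false; Section~5
gives counterexamples. Instead we prove the following.
\begin{itemize}
\item The conclusion of his Theorem~2 holds under exactly its hypotheses after
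either of two corrections to the procedure: omit the centering, or keep it and
change only the initial set (Theorem~\ref{thm:cover}(a),(b)). The first is the
procedure to which the original proof applies.
\item The statistic is asymptotically at most the range of the empirical
process over $\Theta_0$. The two agree if each optimal generator has a single
optimal discriminator function (Lemma~\ref{lem:range}). This takes the place of
all the differentiability theory.
\item With critical values computed from the range, coverage holds under the
hypotheses of his Lemma~1, even after its finiteness assumption is dropped
(Theorem~\ref{thm:cover}(c)).
\end{itemize}

The simplification comes from proving only one-sided bounds. Coverage needs
the critical values to stay above one fixed threshold, so no theorem on the
consistency of subsampling is required. It needs an upper bound on the
statistic, so the minimax value need not be differentiated. The first point
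pares down known arguments, which we credit in Section~4. The second gives the
larger saving and is, as far as we know, new for this problem.

Section~2 fixes notation. Sections~3 and~4 treat consistency and confidence
sets, Section~5 contains the counterexamples, Section~6 covers other minimax
problems, and Section~7 concludes. The proofs are in Appendices A and B, and
Appendix C proves two complements that the coverage theorem does not use.

\section{The GAN minimax problem}

Write $\theta=(\gamma,\delta)$, $W=(X,Z)$, and
$F(W,\theta)=\ln D(X,\delta)+\ln(1-D(G(Z,\gamma),\delta))$, so that
$f(\theta)=\EE[F(W,\theta)]$. Assumption GAN and Assumptions 1--3 below are
those of \citet{meitz2024}. Assumption 4 is his without its variance condition.

\begin{assGAN}
The observations $W_1,\dots,W_n$ are independent copies of $W$. The parameter
space $\Theta=\Gamma\times\Delta$ is a nonempty compact Euclidean set. The
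discriminator has values in $(0,1)$, and $F(W,\theta)$ is measurable for each
$\theta$ and almost surely continuous in $\theta$.
\end{assGAN}

Following Meitz, put
\[
\varphi(\gamma)=\sup_{\delta\in\Delta}f(\gamma,\delta),\qquad
V_0=\inf_{\gamma\in\Gamma}\varphi(\gamma),\qquad
Q(\theta)=\varphi(\gamma)-\min\{f(\theta),V_0\}.
\]
Then $Q\ge0$, the solution set of \eqref{eq:pop} is $\Theta_0=\{Q=0\}$, and
$f=V_0$ on $\Theta_0$. The same formulas applied to
$\hat f_n=n^{-1}\sum_{i=1}^nF(W_i,\cdot)$ define $\hat\varphi_n$, $\hat V_n$,
and $\hat Q_n$. The approximate sample solutions form the contour set
$\hat\Theta_n(\tau)=\{\theta\in\Theta:\hat Q_n(\theta)\le\tau\}$.

We write $\|\cdot\|$ for the supremum norm on $\Theta$ and $d(\cdot,S)$ for
Euclidean distance to $S$, and we set
\[
\osc_S g=\sup_S g-\inf_S g,\qquad
\varepsilon_n=\|\hat f_n-f\|,\qquad
\GG_n=n^{1/2}(\hat f_n-f).
\]
Suprema and infima are $1$-Lipschitz in the supremum norm. Hence
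\begin{equation}
\|\hat\varphi_n-\varphi\|\le\varepsilon_n,\qquad
|\hat V_n-V_0|\le\varepsilon_n,\qquad
\|\hat Q_n-Q\|\le2\varepsilon_n,
\label{eq:lip}
\end{equation}
and the same holds for any two bounded functions in place of $\hat f_n$ and $f$.

\section{Consistent estimation}

The consistency theorem needs no correction. We include it because it follows
in a few lines from tools that are needed later. Let $d_H$ denote Hausdorff
distance.

\begin{assumption}
(a) $f$ is continuous and $\varepsilon_n\pto0$.
(b) In addition, $n^{1/2}\varepsilon_n=O_p(1)$.
\end{assumption}

\begin{assumption}
(a) The random variables $\tau_n\ge0$ satisfy $\tau_n\pto0$.
(b) In addition, $n^{1/2}\tau_n\pto\infty$.
\end{assumption}

\begin{thm}\label{thm:cons}
Let Assumption GAN hold.
(a) Under Assumptions 1(a) and 2(a), $\hat V_n\pto V_0$ and
$\sup_{\theta\in\hat\Theta_n(\tau_n)}d(\theta,\Theta_0)\pto0$.
(b) Under Assumptions 1(b) and 2(b), $d_H(\hat\Theta_n(\tau_n),\Theta_0)\pto0$.
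\end{thm}

This is Theorem~1 of \citet{meitz2024}. The proof in Appendix A condenses his
argument, which goes back to \citet[Thm 3.1]{cht2007}.

\section{Confidence sets}

Fix $\alpha\in(0,1)$. For nonempty $S\subseteq\Theta$ define the test statistic
and the range statistic
\[
T_n(S)=n^{1/2}\sup_S\hat Q_n,\qquad R_n(S)=n^{1/2}\osc_S\hat f_n .
\]
Both are nondecreasing in $S$. A subsample is a set $I\subseteq\{1,\dots,n\}$
of size $b=b_n$. We write $\hat f_I$, $T_I(S)$, and $R_I(S)$ for the quantities
computed from $(W_i)_{i\in I}$, with $b$ in place of $n$. Given numbers $y_I$
indexed by all subsamples, let $\mathrm q\{y_I\}$ be the smallest $x$ such that
a proportion at least $1-\alpha$ of them are at most $x$. We consider
uncentered, centered, and range-based critical values:
\[
\cu(S)=\mathrm q\{T_I(S)\},\quad
\cc(S)=\cu(S)-b^{1/2}\sup_S\hat Q_n,\quad
\cra(S)=\mathrm q\{R_I(S)\}.
\]

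\begin{myprocedure}
Choose one of these rules, $\hat c$, and a possibly random level
$\tau_n\in(-\infty,\infty]$. Start from $S_1=\hat\Theta_n(\tau_n)$. In round
$j$, stop if $S_j$ is empty or $T_n(S_j)\le\hat c(S_j)$. If not, pass to
$S_{j+1}=\hat\Theta_n(n^{-1/2}\hat c(S_j))$. The output is $\CS=\bigcap_jS_j$.
\end{myprocedure}

All the $S_j$ are contour sets of $\hat Q_n$, and $S_{j+1}$ omits a point of
$S_j$. The sets therefore decrease, and the output is the last set whenever
the iteration stops. Meitz's procedure is the case $\hat c=\cc$ and
$\tau_n=\infty$, that is, $S_1=\Theta$.

We use one or the other of the following conditions.

\begin{assumption}
$\Theta_0$ is nonempty, and $T_n(\Theta_0)$ converges in distribution to a law
with distribution function $L_T$.
\end{assumption}

\begin{assumption}
$f$ is continuous, and $\GG_n$ converges weakly in $l^\infty(\Theta)$ to a
centered Gaussian process $\GG$ with continuous paths.
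\end{assumption}

Under Assumption 4, let $L_R$ be the distribution function of
$\osc_{\Theta_0}\GG$. To pass from Assumption 4 to Assumption 3, Meitz assumes
that only finitely many $\gamma$ are optimal. By Example~\ref{ex:nolimit} this
is not enough. The following condition is.

\begin{assU}
If $(\gamma,\delta)$ and $(\gamma,\delta')$ both lie in $\Theta_0$, then
$F(\cdot,\gamma,\delta)=F(\cdot,\gamma,\delta')$.
\end{assU}

Assumption U holds if all weights that are best responses to a given optimal
generator define the same discriminator function. It neither implies nor
follows from Meitz's finiteness assumption. It includes the case for which he
claims level $1-\alpha$, namely finitely many solutions with distinct
$\gamma$'s and distinct $\delta$'s.

\begin{lem}\label{lem:range}
Let Assumptions GAN and 4 hold.
\begin{itemize}
\item[(a)] $R_n(\Theta_0)$ converges in distribution to $L_R$, and
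$T_n(\Theta_0)\le R_n(\Theta_0)+o_p(1)$.
\item[(b)] Under Assumption U, $T_n(\Theta_0)=R_n(\Theta_0)+o_p(1)$. Thus
Assumption 3 holds with $L_T=L_R$.
\end{itemize}
\end{lem}

We can now state the coverage theorem. For a distribution function $L$, let
$c_{1-\alpha}=\inf\{x:L(x)\ge1-\alpha\}$. If the coverage event is not
measurable, its probability is understood as inner probability.

\begin{thm}\label{thm:cover}
Let Assumption GAN hold, and let $b\to\infty$ and $b/n\to0$. Then
\begin{equation}
\liminf_{n\to\infty}\PP[\Theta_0\subseteq\CS]\ge\lim_{c\uparrow c_{1-\alpha}}L(c)
\label{eq:cover}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] Assumption 3 holds, $L=L_T$, $\hat c=\cu$, and $S_1=\Theta$.
\item[(b)] Assumption 3 holds, $L=L_T$, $\hat c=\cc$, $b^{1/2}\tau_n\pto0$, and
$\PP[n^{1/2}\tau_n\ge c]\to1$ for every $c<c_{1-\alpha}$. The choice
$\tau_n=(nb)^{-1/4}$ always qualifies.
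\item[(c)] Assumption 4 holds, $L=L_R$, $\hat c=\cra$, and $S_1=\Theta$.
\end{itemize}
\end{thm}

Lemma~\ref{lem:range} and Theorem~\ref{thm:cover} are proved in Appendix B.
The right side of \eqref{eq:cover} is the bound in Meitz's theorem, and it
equals $1-\alpha$ if $L$ is continuous. The next lemma gives continuity of
$L_R$ and shows that the corrected sets remain small.

\begin{lem}\label{lem:extra}
Let Assumption GAN hold, and let $b\to\infty$ and $b/n\to0$.
\begin{itemize}
\item[(a)] Under Assumption 4, $L_R$ is continuous unless $\GG$ is almost
surely constant on $\Theta_0$.
\item[(b)] Under Assumption 1(b), there are $K_n=O_p(1)$ such that
$\cc(\Theta)\le2K_n$ and, for large $n$,
$\CS\subseteq\hat\Theta_n(4K_nn^{-1/2})$ for all three rules and every $\tau_n$.
\end{itemize}
\end{lem}

Thus case (c), in which no minimax problem is solved on any subsample, has
level $1-\alpha$ unless $\GG$ is constant on $\Theta_0$. In that exceptional
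case $T_n(\Theta_0)\pto0$, and both our bound and Meitz's are zero. This
happens when all solutions define the same $F$, as in the numerical example of
\citet[Sec 5]{meitz2024}. Positive variance of each $\GG(\theta)$ does not rule
it out.

We also obtain a result for Meitz's unmodified procedure. If it does not stop
at once, it continues as Procedure 1 with $\tau_n=n^{-1/2}\cc(\Theta)$. By
Theorem~\ref{thm:cover}(b) and Lemma~\ref{lem:extra}(b), it satisfies
\eqref{eq:cover} under Assumptions GAN, 1(b), and 3, provided that
$\PP[\cc(\Theta)\ge c]\to1$ for every $c<c_{1-\alpha}$. Under these assumptions
the defect lies entirely in the first round.

Regarding earlier work, case (a) is the procedure of \citet{rs2010} applied to
Meitz's criterion, and its validity is essentially their Theorem~2.2. The role
of monotone critical values in step-down methods is explained by
\citet{rw2005}. The blocking argument in our proof is due to
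\citet{hoeffding1963}, and it underlies the subsampling theory of
\citet{pr1994}. The proof in \citet{meitz2024} finds the first round that loses
a solution, invokes consistency of the subsampling distribution
\citep[Thm 2.2.1]{prw1999}, and passes to quantiles along continuity points.
Ours compares everything with a fixed threshold and quotes no subsampling
theorem. The preliminary contour set in case (b) is an idea of \citet{cht2007}.
Range statistics are familiar from multiple comparisons, for instance in
\citet{hln2011}. The proof of Lemma~\ref{lem:range} evaluates each objective at
optimizers of the other, a standard device in sensitivity analysis
\citep{danskin1967,shapiro1991,ms2025}.

\section{Two counterexamples}

The proof of Meitz's Theorem~2 uses the inequality
$\hat c(S)\ge\hat c(\Theta_0)$ for $S\supseteq\Theta_0$. This is true for $\cu$
but not for $\cc$, and the first example shows that the conclusion fails too.
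In both examples $Z$ is uniform on $[-1,1]$, $\bar Z_n$ is the sample mean, and
$\xi\sim N(0,1/3)$ is the limit in distribution of $n^{1/2}\bar Z_n$.

\begin{example}[Zero coverage]\label{ex:zero}
Let $\Gamma=\{1,2\}$, $\Delta=[0,2]$, $X\equiv1$, and
\[
G(z,\gamma)=3+\gamma z,\qquad D(x,\delta)=1-e^{-x-\delta}\quad(1\le x\le5).
\]
Then $F(W,\theta)=a(\delta)-\gamma Z$ with
$a(\delta)=\ln(1-e^{-1-\delta})-\delta-3$. We have
$a'(\delta)=(e^{1+\delta}-1)^{-1}-1<0$ and $a(0)-a(2)>2-\ln2>1$. Hence
$\Theta_0=\{(1,0),(2,0)\}$ and
\[
\hat Q_n(\gamma,\delta)=\max\bigl\{a(0)-a(\delta),\;
\max\{\bar Z_n,2\bar Z_n\}-\gamma\bar Z_n\bigr\}.
\]
So $T_n(\Theta_0)=n^{1/2}|\bar Z_n|$ converges to $|\xi|$, whose law is
continuous. All hypotheses of Meitz's Theorem~2 hold, as do those of his
Lemma~1, and the asserted asymptotic coverage is at least $1-\alpha$.

However, $|\bar Z_n|\le1$, so $\sup_\Theta\hat Q_n=a(0)-a(2)$, and every
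subsample gives the same value. Therefore $\cc(\Theta)=0<T_n(\Theta)$, and his
procedure moves to $S_2=\hat\Theta_n(0)$. This set is a single point unless
$\bar Z_n=0$. The coverage probability is zero for all $n$, $b$, and $\alpha$.
\end{example}

Meitz's Lemma~1 rests on a formula for the derivative of the minimax value,
his Lemma~3(b). That formula is already contradicted by
\citet[Example 2.1]{ms2025}. We modify their example to show that
$T_n(\Theta_0)$ need not have any limit law, so that correcting the formula
would not save the lemma.

\begin{example}[No limit law]\label{ex:nolimit}
Let $\Lambda=\{0\}\cup\{1/k!:k\ge1\}$, $\Gamma=\Lambda\cup\{2\}$, and
$\Delta=\{1,2\}$. Put
\[
H(z,\gamma,1)=2z-\gamma,\quad H(z,\gamma,2)=z+\gamma\quad(\gamma\in\Lambda),
\qquad H(z,2,\delta)=3z .
\]
Take $X\equiv(1,1)$ and $D(x,\delta)=1-e^{-x_\delta}$ for $x\in[1,7]^2$, and
let $G(z,\gamma)$ have coordinates $4-H(z,\gamma,\delta)$, $\delta=1,2$. Then
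$F$ equals $H$ up to an additive constant, which we drop. We get
$\Theta_0=\{0,2\}\times\{1,2\}$. The process $\GG_n$ is $n^{1/2}\bar Z_n$ times
a positive continuous function. Thus Assumptions GAN and 4 hold, the variances
are bounded away from zero, and only two $\gamma$ are optimal. These are the
hypotheses of Meitz's Lemma~1.

Write $u=\bar Z_n$. Then $\hat\varphi_n(2)=3u$, and
$\hat\varphi_n(\gamma)=3u/2+|\gamma-u/2|$ on $\Lambda$. Hence $\hat V_n=3u$ if
$u\le0$, and $\hat V_n=3u/2+d(u/2,\Lambda)\le2u$ if $u>0$. The maximum of
$\hat\varphi_n-\hat f_n$ over $\Theta_0$ is $|u|$. It follows that
\[
T_n(\Theta_0)=\psi_{n^{1/2}\Lambda}(n^{1/2}\bar Z_n),\qquad
\psi_C(v)=\begin{cases}2|v|,&v\le0,\\ 3v/2-d(v/2,C),&v>0.\end{cases}
\]
For $n=(k!)^2$, the set $n^{1/2}\Lambda$ contains $0$, and its only point in
$(1/(k+1),k)$ is $1$. For $n=k(k!)^2$, it contains $0$ and has no point in
$(k^{-1/2},k^{1/2})$. Along these two sequences $\psi_{n^{1/2}\Lambda}$
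converges locally uniformly, and $T_n(\Theta_0)$ converges in distribution to
$\psi_{\{0,1\}}(\xi)$ and $\psi_{\{0\}}(\xi)$, respectively. The first variable
is at least the second, and is strictly larger when $\xi>1$. Their means
differ, so Assumption 3 fails. Theorem~\ref{thm:cover}(c) still applies and
gives level $1-\alpha$.
\end{example}

\section{Other minimax problems}

The proofs never use the form of $F$ in terms of $G$ and $D$. Both theorems
and both lemmas therefore hold for any objective
$f(\theta)=\EE[F(W,\theta)]$ with independent and identically distributed
observations, compact $\Gamma\times\Delta$, and $F$ measurable in $W$ and
almost surely continuous in $\theta$. This is the general setting of
\citet[Sec 6]{meitz2024}.

\section{Conclusion}

After one correction to the procedure, the coverage theorem of
\citet{meitz2024} follows from a variance bound and an induction. Comparing
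the test statistic with the range of the sample objective then connects the
theorem to a functional central limit theorem, without any differentiation.
When $\GG$ is constant on $\Theta_0$ the bound \eqref{eq:cover} is zero, and
we leave coverage in that case open.

\appendix

\section*{Appendix A:\ Proof of Theorem 1}

If nested compact sets $C_\eta$ decrease to $C_0\ne\emptyset$ as
$\eta\downarrow0$, then
\begin{equation}
\sup_{x\in C_\eta}d(x,C_0)\to0 .
\label{eq:compact}
\end{equation}
Indeed, for $r>0$ the nested compact sets $\{x\in C_\eta:d(x,C_0)\ge r\}$,
$\eta>0$, have empty intersection, so one of them is empty. If $f$ is
continuous, it is uniformly continuous, and so $\varphi$ and $Q$ are
continuous and $\Theta_0\neq\emptyset$. Then \eqref{eq:compact} applies to
$A_\eta=\{Q\le\eta\}$, with $A_0=\Theta_0$.

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By \eqref{eq:lip}, $|\hat V_n-V_0|\le\varepsilon_n$ and
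$\hat\Theta_n(\tau_n)\subseteq A_{\tau_n+2\varepsilon_n}$. With
\eqref{eq:compact} this gives (a). Also by \eqref{eq:lip},
$\Theta_0\subseteq\hat\Theta_n(\tau_n)$ whenever $2\varepsilon_n\le\tau_n$.
In (b) this event has probability tending to one.
\end{proof}

\section*{Appendix B:\ Proofs of Lemma 1 and Theorem 2}

Lemma~\ref{lem:range} is needed only for case (c) of Theorem~\ref{thm:cover}.
The proof of cases (a) and (b) can be read on its own.

\begin{proof}[Proof of Lemma~\ref{lem:range}]
(a) Since $f$ is constant on $\Theta_0$, we have
$R_n(\Theta_0)=\osc_{\Theta_0}\GG_n$. The continuous mapping theorem gives the
first claim.

Write $h=\hat f_n-f$. For $\gamma$ with $\varphi(\gamma)=V_0$, let
$\theta^+_\gamma=(\gamma,\delta^+)$, where $\delta^+$ maximizes
$\hat f_n(\gamma,\cdot)$. Let $\theta^-=(\hat\gamma,\delta^-)$, where
$\hat\gamma$ minimizes $\hat\varphi_n$ and $\delta^-$ maximizes the
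\emph{population} function $f(\hat\gamma,\cdot)$. Because
$f(\theta^+_\gamma)\le V_0\le f(\theta^-)$,
\begin{equation}
\hat\varphi_n(\gamma)=\hat f_n(\theta^+_\gamma)\le V_0+h(\theta^+_\gamma),\qquad
\hat V_n\ge\hat f_n(\theta^-)\ge V_0+h(\theta^-).
\label{eq:two}
\end{equation}
Both points lie in $A_{2\varepsilon_n}$, since \eqref{eq:lip} gives
$Q(\theta^+_\gamma)=\varphi(\gamma)-f(\theta^+_\gamma)\le2\varepsilon_n$ and
$Q(\theta^-)=\varphi(\hat\gamma)-V_0\le2\varepsilon_n$. For
$\theta=(\gamma,\delta)\in\Theta_0$ we have $\hat f_n(\theta)=V_0+h(\theta)$,
and therefore
\begin{equation}
\hat Q_n(\theta)\le h(\theta^+_\gamma)-\min\{h(\theta),h(\theta^-)\}
\le\osc_{A_{2\varepsilon_n}}h .
\label{eq:upper}
\end{equation}

Let $\omega_n(r)=\sup_{|\theta-\theta'|\le r}|\GG_n(\theta)-\GG_n(\theta')|$.
For fixed $r$ this converges in distribution to the corresponding modulus of
$\GG$, which tends to zero almost surely as $r\downarrow0$. As $\omega_n$ is
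nondecreasing, $\omega_n(r_n)\pto0$ whenever $r_n\pto0$. Assumption 4 implies
$\varepsilon_n\pto0$, so by \eqref{eq:compact} every point of
$A_{2\varepsilon_n}$ is within some $r_n\pto0$ of $\Theta_0$. Now
\eqref{eq:upper} yields $T_n(\Theta_0)\le R_n(\Theta_0)+2\omega_n(r_n)$.

(b) For $\theta=(\gamma,\delta)$ and $\theta'=(\gamma',\delta')$ in $\Theta_0$,
the first inequality in \eqref{eq:two} gives
\begin{equation}
\hat Q_n(\theta)\ge\hat\varphi_n(\gamma)-\hat V_n
\ge\hat f_n(\theta)-\hat\varphi_n(\gamma')\ge h(\theta)-h(\theta^+_{\gamma'}).
\label{eq:lower}
\end{equation}
Let $B_\eta$ be the compact set of pairs of points of $A_\eta$ that have the
same $\gamma$-coordinate. The pair $(\theta',\theta^+_{\gamma'})$ lies in
$B_{2\varepsilon_n}$. By \eqref{eq:compact} it is within $r_n'\pto0$ of a pair
in $B_0$, uniformly in $\theta'$. By Assumption U, $\GG_n$ takes the same value
at both members of a pair in $B_0$. Hence
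$|\GG_n(\theta^+_{\gamma'})-\GG_n(\theta')|\le2\omega_n(r_n')$. Multiplying
\eqref{eq:lower} by $n^{1/2}$ and taking the supremum over $\theta$ and
$\theta'$ gives $T_n(\Theta_0)\ge R_n(\Theta_0)-2\omega_n(r_n')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
(a) Fix $c<c'<c_{1-\alpha}$. Let $U_n$ be the proportion of subsamples with
$T_I(\Theta_0)\le c'$, and let $p_n=\PP[T_b(\Theta_0)\le c']$. By
Assumption 3, $\limsup p_n\le L(c')<1-\alpha$.

Permute the indices uniformly at random, independently of the data, and cut
off $k=\lfloor n/b\rfloor$ disjoint blocks of size $b$. The proportion of these
blocks with $T_I(\Theta_0)\le c'$ is an average of $k$ independent
Bernoulli$(p_n)$ variables. Its conditional expectation given the data is
$U_n$. By Jensen's inequality, $\EE[(U_n-p_n)^2]\le1/(4k)\to0$. Hence
$\PP[U_n<1-\alpha]\to1$, and the event
\[
E_n=\{U_n<1-\alpha\ \text{ and }\ T_n(\Theta_0)\le c\}
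\]
satisfies $\liminf\PP[E_n]\ge L(c-)$.

On $E_n$, suppose $\Theta_0\subseteq S_j$. Then $T_I(S_j)\ge T_I(\Theta_0)$ for
every $I$, so
\begin{equation}
\cu(S_j)>c'>c\ge T_n(\Theta_0).
\label{eq:step}
\end{equation}
Thus $\Theta_0\subseteq S_{j+1}$ if the iteration continues. Since
$\Theta_0\subseteq S_1$, induction gives $\Theta_0\subseteq\CS$ on $E_n$.
Letting $c\uparrow c_{1-\alpha}$ proves \eqref{eq:cover}.

(b) Add to $E_n$ the conditions $n^{1/2}\tau_n\ge c$ and
$b^{1/2}\tau_n\le c'-c$, whose probabilities tend to one. The first gives
$\Theta_0\subseteq S_1$. As $S_j\subseteq S_1$, the second gives
$\cc(S_j)\ge\cu(S_j)-(c'-c)$. So \eqref{eq:step} yields
$\cc(S_j)>c\ge T_n(\Theta_0)$, and the induction is unchanged.

(c) Repeat (a) with $R_I$, $R_b$, and $\cra$ in place of $T_I$, $T_b$, and
$\cu$, keeping $T_n$. Assumption 3 was used only for $\limsup p_n\le L(c')$ and
$\liminf\PP[T_n(\Theta_0)\le c]\ge L(c-)$. Both now follow from
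Lemma~\ref{lem:range}(a).
\end{proof}

\section*{Appendix C:\ Proof of Lemma 2}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
(a) This is a standard argument for seminorms of Gaussian vectors. A Gaussian
measure $\mu$ on a separable Banach space is log-concave \citep{borell1974}:
if $A,B,C$ are Borel sets, $0<t<1$, and $tA+(1-t)B\subseteq C$, then
$\mu(C)\ge\mu(A)^t\mu(B)^{1-t}$. Applied to the balls of the seminorm
$\osc_{\Theta_0}$ on $C(\Theta)$, this shows that $L_R$ is log-concave.

Let $\GG'$ be an independent copy of $\GG$, and let $x>0$. By separability,
some ball of radius $x/4$ in $C(\Theta)$ contains both $\GG$ and $\GG'$ with
positive probability. Since $(\GG-\GG')/\sqrt2$ has the law of $\GG$, we get
$L_R(x)>0$. So $\ln L_R$ is finite and concave on $(0,\infty)$, and hence
continuous there. If $\GG$ is not almost surely constant on $\Theta_0$, path
continuity gives $\theta,\theta'\in\Theta_0$ for which
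$\GG(\theta)-\GG(\theta')$ is a nondegenerate normal variable. Then $L_R(0)=0$,
so there is no atom at zero either.

(b) Let $K_n=\mathrm q\{b^{1/2}\|\hat f_I-\hat f_n\|\}$. If $K_n>M$, then a
proportion greater than $\alpha$ of these numbers exceed $M$. By Markov's
inequality,
$\PP[K_n>M]\le\alpha^{-1}\PP[b^{1/2}(\varepsilon_b+\varepsilon_n)>M]$, so
$K_n=O_p(1)$.

Applying \eqref{eq:lip} to $\hat f_I$ and $\hat f_n$ gives $\cc(S)\le2K_n$ for
every nonempty $S$. Also $|\hat f_n-\hat V_n|\le\hat Q_n$, so
$R_n(S)\le2T_n(S)$. Once $b/n\le1/16$, all three rules therefore satisfy
\[
\hat c(S)\le2(b/n)^{1/2}T_n(S)+2K_n\le\tfrac12T_n(S)+2K_n .
\]
If the iteration stops at a nonempty $S_j$, this gives $T_n(S_j)\le4K_n$. If it
never stops, then $T_n(S_{j+1})\le\frac12T_n(S_j)+2K_n$ for all $j$, so
$\lim_jT_n(S_j)\le4K_n$. In both cases, and trivially for an empty output,
$\CS\subseteq\hat\Theta_n(4K_nn^{-1/2})$.
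\end{proof}

\begin{thebibliography}{99}

\bibitem[Biau et~al.(2020)]{biau2020}
Biau, G., Cadre, B., Sangnier, M., Tanielian, U., 2020.
Some theoretical properties of GANs.
Annals of Statistics 48, 1539--1566.

\bibitem[Borell(1974)]{borell1974}
Borell, C., 1974.
Convex measures on locally convex spaces.
Arkiv f\"or Matematik 12, 239--252.

\bibitem[Chernozhukov et~al.(2007)]{cht2007}
Chernozhukov, V., Hong, H., Tamer, E., 2007.
Estimation and confidence regions for parameter sets in econometric models.
Econometrica 75, 1243--1284.

\bibitem[Danskin(1967)]{danskin1967}
Danskin, J.M., 1967.
The Theory of Max-Min and its Application to Weapons Allocation Problems.
Springer.

\bibitem[Goodfellow et~al.(2014)]{goodfellow2014}
Goodfellow, I., Pouget-Abadie, J., Mirza, M., Xu, B., Warde-Farley, D.,
Ozair, S., Courville, A., Bengio, Y., 2014.
Generative adversarial nets.
Advances in Neural Information Processing Systems 27.

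\bibitem[Hansen et~al.(2011)]{hln2011}
Hansen, P.R., Lunde, A., Nason, J.M., 2011.
The model confidence set.
Econometrica 79, 453--497.

\bibitem[Hoeffding(1963)]{hoeffding1963}
Hoeffding, W., 1963.
Probability inequalities for sums of bounded random variables.
Journal of the American Statistical Association 58, 13--30.

\bibitem[Llorens-Terrazas and Meitz(2026)]{lm2026}
Llorens-Terrazas, J., Meitz, M., 2026.
Generative predictive distributions for time series.
arXiv:2606.16773.

\bibitem[Meitz(2024)]{meitz2024}
Meitz, M., 2024.
Statistical inference for generative adversarial networks and other minimax
problems.
Scandinavian Journal of Statistics 51. Cited from arXiv:2104.10601, text dated
December 2023.

\bibitem[Meitz and Shapiro(2025)]{ms2025}
Meitz, M., Shapiro, A., 2025.
Minimax asymptotics.
arXiv:2504.11269.

\bibitem[Politis and Romano(1994)]{pr1994}
Politis, D.N., Romano, J.P., 1994.
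Large sample confidence regions based on subsamples under minimal assumptions.
Annals of Statistics 22, 2031--2050.

\bibitem[Politis et~al.(1999)]{prw1999}
Politis, D.N., Romano, J.P., Wolf, M., 1999.
Subsampling. Springer.

\bibitem[Romano and Shaikh(2010)]{rs2010}
Romano, J.P., Shaikh, A.M., 2010.
Inference for the identified set in partially identified econometric models.
Econometrica 78, 169--211.

\bibitem[Romano and Wolf(2005)]{rw2005}
Romano, J.P., Wolf, M., 2005.
Exact and approximate stepdown methods for multiple hypothesis testing.
Journal of the American Statistical Association 100, 94--108.

\bibitem[Shapiro(1991)]{shapiro1991}
Shapiro, A., 1991.
Asymptotic analysis of stochastic programs.
Annals of Operations Research 30, 169--186.

\end{thebibliography}

\end{document}
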